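\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hdim}{\operatorname{H{.}dim}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\acc}{\operatorname{acc}}

\title{Boundaries of capture components of rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

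\begin{document}

\begin{abstract}
Let $\cH$ be a bounded capture hyperbolic component, of any complex dimension $n$, in a family of rational maps defined by periodic critical relations. We prove that every map on $\partial\cH$ is semi-hyperbolic, that $\partial\cH$ is a finite-to-one continuous image of $S^{2n-1}$, and that
$$\Hdim(\partial\cH)=2n-2+\sup_{f\in\partial\cH}\Hdim(\partial A^J(f))>2n-1,$$
where $A^J(f)$ is the union of the immediate basins associated with the free critical points lying in the Julia set. This extends theorems of Cao, Wang and Yin from polynomials to rational maps. The boundary is a sphere when the Julia sets in $\cH$ are Sierpi\'nski carpets, but it is not a sphere in general.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic component of rational maps with connected Julia sets is parameterized by the dynamics on the Fatou set \cite{Mi1}. Much less is known about its boundary. Milnor \cite{Mi2} asked when the boundary is locally connected. He also conjectured that its Hausdorff dimension exceeds its topological dimension, unless every boundary map has an indifferent cycle.

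In several one-parameter families the boundaries are known to be Jordan curves; see \cite{Ro,Wa} for polynomials and \cite{QRWY} for McMullen maps. For quadratic rational maps with a periodic critical point, Timorin \cite{Ti} described maps on the boundaries of capture components by regluing.

In higher dimension, Cao, Wang and Yin \cite{CWY} proved that a capture component of polynomials is bounded by a sphere, and they computed its Hausdorff dimension. Later work treats other polynomial components. It includes the central component \cite{CWY2}, the full dimension of the boundaries of bounded components not of disjoint type \cite{GWW}, and the finite renormalizability of boundary maps \cite{GP}. These papers rely on external rays. For rational maps, Luo \cite{Luo} and Dudko and Luo \cite{DL} proved boundedness results for components with carpet Julia sets. The purpose of this paper is to extend the two main theorems of \cite{CWY} to rational maps, with no assumption on the topology of the Julia set of the center.

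\subsection{Main results}
Fix $d\ge2$, $1\le n\le 2d-3$, $\delta\geq 2$, and positive integers $p_i$ for $n<i\le2d-2$. Put $p=p_{2d-2}$. Let $\cF$ be the set of rational maps $f$ of degree $d$, with marked critical points $c_1,\dots,c_{2d-2}$, such that
$$f^{p_i}(c_i)=c_i\ \ (i>n),\qquad c_{2d-2}=\infty,\qquad f^p(z)=z^\delta+O(z^{\delta-2})\ \text{ at }\infty .$$
The last two conditions only normalize the coordinate. When $p=1$ and $\delta=d$, they say that $f$ is a monic centered polynomial. The points $c_1,\dots,c_n$ are called \emph{free}.

Let $f_0\in\cF$ be hyperbolic and postcritically finite, with all free critical points strictly preperiodic and with $\infty$ of exact period $p$. The hyperbolic component $\cH\subset\cF$ of $f_0$ is a \emph{capture component} with \emph{center} $f_0$. It has complex dimension $n$. It is \emph{bounded} if its closure in $\cF$ is compact.

\begin{theorem}\label{top}
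Let $\cH$ be a bounded capture component. Every map in $\partial\cH$ is semi-hyperbolic. There is a continuous finite-to-one map $\Phi$ from the closed ball of dimension $2n$ onto $\overline\cH$, which sends the open ball homeomorphically onto $\cH$ and the sphere $S^{2n-1}$ onto $\partial\cH$. In particular, $\partial\cH$ is locally connected.

If $f_0$ is a polynomial, or if $J(f_0)$ is a Sierpi\'nski carpet, then $\Phi$ is a homeomorphism.
\end{theorem}

For $j\le n$, the first periodic point in the $f_0$-orbit of $c_j$ has the form $f_0^k(c_i)$ with $i>n$. For $f\in\overline\cH$, let $U_j(f)$ be the Fatou component containing $f^k(c_i)$. Put $A^J(f)=\bigcup_{c_j\in J(f)}U_j(f)$.

\begin{theorem}\label{dim}
Let $\cH$ be a bounded capture component, and let $\cN\subset\cF$ be an open set meeting $\partial\cH$. Then
$$\Hdim(\partial\cH\cap\cN)=2n-2+\sup_{f\in\partial\cH\cap\cN}\Hdim(\partial A^J(f))>2n-1 .$$
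\end{theorem}

The topological dimension of $\partial\cH$ is at most $2n-1$. So Milnor's dimension conjecture holds for bounded capture components of rational maps, and it holds near every boundary point. The next result shows that ``finite-to-one'' in Theorem \ref{top} cannot be replaced by ``injective''.

\begin{theorem}\label{ex}
For $d=4$ and $n=1$, there is a bounded capture component whose boundary is not a Jordan curve.
\end{theorem}

Two questions are left open. For an unbounded component, Proposition \ref{limit} describes the finite limits only at the parameters called acyclic below. Also, we do not prove that the supremum in Theorem \ref{dim} is attained when $\cN=\cF$, as it is for polynomials \cite{CWY}.

\subsection{Outline of the proof and novelty}
As in \cite{CWY}, the model of $\overline\cH$ is a space $\cC$ of generalized polynomials (\S\ref{prelim}). A point of $\partial\cC$ prescribes countably many pinchings of $J(f_0)$, which we record in a graph (\S\ref{graphs}).

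The main step is an a priori bound which replaces the stability of external rays (\S\ref{orbits}). Let $Q$ be the modulus of the family of curves that are long in the pinched model. It is finite for each $f\in\cH$. When the graph has no cycle, we pull back an almost extremal metric and obtain $Q\le Q/2+C$ uniformly. The shortcuts created by the pinchings are controlled by test functions with thin spikes. The same functions show that a cycle in the graph forces degeneration, and Theorem \ref{top} follows (\S\ref{param}).

The use of an energy that contracts under pullback is inspired by D.~Thurston \cite{Th} and Kahn \cite{Ka}. Weights on Fatou components go back to Schramm \cite{Sc}.

In \S\ref{formula} we pass from the dynamical plane to parameter space by the method of Shishikura \cite{Sh}, in the sharp form of \cite{CWY}. Here a critical point may lie on the boundary of an immediate basin for a large set of parameters, so such parameters cannot be discarded. We follow instead one critical orbit that accumulates on no critical point.

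\section{Preliminaries}\label{prelim}
Distances on $\widehat\C$ are spherical.

\subsection{Semi-hyperbolicity}
A rational map $g$ is \emph{semi-hyperbolic} if it has no parabolic cycle and no recurrent critical point in $J(g)$. Suppose that this holds and that $J(g)\ne\widehat\C$. We use the following facts.
\begin{itemize}
\item[(S1)] All periodic Fatou components are attracting, and $J(g)$ has zero area. The components of $g^{-k}(B)$, for small disks $B$ centered on $J(g)$, are uniformly small and shrink uniformly as $k\to\infty$. A compact forward invariant subset of $J(g)$ without critical points is expanding; we call it a \emph{hyperbolic set}. See \cite{Ma,Ur,Mih}.
\item[(S2)] If $J(g)$ is connected, it is locally connected, and the Fatou components are John domains with a uniform constant \cite{Mih}. Hence their Riemann maps $\phi$ are continuous and finite-to-one on $\overline\D$. Moreover $\diam\phi(I)\le C(1-|w|)|\phi'(w)|$ for an arc $I\subset\partial\D$ centered at $w/|w|$ with length comparable to $1-|w|$ \cite[\S5.2]{Po}.
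\item[(S3)] An orientation-preserving conjugacy from $g$ to a rational map agrees on $J(g)$ with a quasiconformal map \cite[Theorem A]{PR}. If the conjugacy is conformal on the Fatou set, it is therefore M\"obius, by Rickman's lemma and (S1).
\end{itemize}

\subsection{Generalized polynomials}
Write $J_0=J(f_0)$. The letter $V$ denotes a Fatou component of $f_0$. Let $V_\infty\ni\infty$ and $V_j\ni c_j$. Put $\sigma V=f_0(V)$ and $\delta_V=\deg f_0|_V$, and let $r_V\ge0$ be least with $\sigma^{r_V}V$ periodic. Set $r_j=r_{V_j}$ and $U_j=\sigma^{r_j}V_j$. Choose Riemann maps $\psi_V:\overline\D\to\overline V$ with
$$f_0\circ\psi_V(w)=\psi_{\sigma V}(w^{\delta_V}),\qquad \psi_{V_\infty}(w)=1/w+O(w).$$
By (S2), if $V$ meets the disk $B(z,t)$, then
\begin{equation}\label{fat}
\operatorname{area}(V\cap B(z,2t))\ge c\min(t,\diam V)^2 .
\end{equation}
In particular $\sum_V(\diam V)^2<\infty$.

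An \emph{access} is a pair $\alpha=(V,w)$ with $|w|=1$. It \emph{lands} at $\psi(\alpha)=\psi_V(w)$. Put $T(V,w)=(\sigma V,w^{\delta_V})$. Since $f_0$ is locally injective near $J_0$, the map $T$ is injective on the accesses landing at a given point. The accesses with $V$ periodic form a finite union of circles $\cA$.

A \emph{parameter} $x$ assigns to each strictly preperiodic $V$ a monic centered polynomial $p_V$ of degree $\delta_V$. Its critical points $\xi_j$ are labelled by the indices $j\le n$ with $V_j=V$. For periodic $V$, put $p_V(w)=w^{\delta_V}$. Define
$$P_V=p_{\sigma^{r_V-1}V}\circ\dots\circ p_V,\quad m_V=\deg P_V\le 2^n,\quad K_V=P_V^{-1}(\overline\D),\quad W_j(x)=P_{V_j}(\xi_j),$$
with $P_V=\mathrm{id}$ for periodic $V$. Only finitely many different polynomials $P_V$ occur.

The following facts are proved in \cite[\S4]{CWY}. The parameters form a copy of $\C^n$, and $W=(W_j)$ is a proper holomorphic map, hence open and finite-to-one. The set $\cC=W^{-1}(\overline\D^n)$ is a closed topological ball with interior $\cC^\circ=W^{-1}(\D^n)$. Rescaling the polynomials gives parameters $x_t$, $0<t\le1$, with $x_1=x$ and $W(x_t)=tW(x)$.

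For $x\in\cC$, let $e_V$ be the conformal map from $\{|w|>1\}$ onto $\C\setminus K_V$ with $P_V(e_V(w))=w^{m_V}$ and $e_V(w)=w+O(1/w)$. Comparing logarithmic capacities gives
\begin{equation}\label{cap}
\diam A\le4(\diam P_V(A))^{1/m_V}\qquad\text{for connected }A\subset\C .
\end{equation}
So $e_V$ extends to $|w|=1$ and is jointly continuous in $(x,w)$. We add a subscript to these objects when the parameter varies.

A \emph{leaf} of $V$ is a pair $\psi_V(w),\psi_V(w')$ with $w\ne w'$ and $e_V(w)=e_V(w')$. Each $V$ has a bounded number of leaves, and periodic components have none. The leaves generate an equivalence relation on $J_0$, whose equivalence classes we call \emph{classes}. The map $f_0$ sends classes into classes, and any two equivalent points have the same image under some iterate.

\subsection{Realizations}
\begin{definition}
A semi-hyperbolic map $f\in\cF$ \emph{realizes} $x\in\cC$ if there are continuous maps $h:J_0\to J(f)$ and $\phi_V:K_V\to\widehat\C$ with the following properties.
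\begin{enumerate}
\item The map $h$ is onto, its fibers are the classes, and $h\circ f_0=f\circ h$.
\item We have $f\circ\phi_V=\phi_{\sigma V}\circ p_V$, and $\phi_V\circ e_V=h\circ\psi_V$ on $\partial\D$.
\item Each $\phi_V$ is injective and holomorphic on $K_V^\circ$, and the sets $\phi_V(K_V^\circ)$ partition the Fatou set.
\item We have $\phi_{V_\infty}(w)=1/w+O(w)$ and $c_j=\phi_{V_j}(\xi_j)$ for $j\le n$. For $i>n$, we have $c_i=\phi_V(0)$, where $V\ni c_i(f_0)$.
\end{enumerate}
\end{definition}

By (4), $J(f)\subset\{|z|\le2\}$ and $J(f)$ has capacity $1$. Also $c_j\in J(f)$ exactly when $|W_j|=1$.

\begin{lemma}\label{unique}
A parameter has at most one realization $(f,h,(\phi_V))$.
\end{lemma}
\begin{proof}
Given two, the maps $h'h^{-1}$ and $\phi'_V\phi_V^{-1}$ define a bijection of the sphere which conjugates $f$ to $f'$. It is continuous on $J(f)$ and on each $\phi_V(K_V)$. The diameters of $\phi_V(K_V)$ and $\phi'_V(K_V)$ tend to zero with that of $V$, so it is a homeomorphism. By (S3) and (4), it is the identity.
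\end{proof}

\begin{lemma}\label{tau}
Let $\tau$ be a homeomorphism of $\widehat\C$ which is the identity on $V_\infty$, preserves $J_0$, and commutes with $f_0$ on $J_0$. Then $\tau$ fixes every access. In particular $\tau|_{J_0}=\mathrm{id}$.
\end{lemma}
\begin{proof}
The induced maps between circles of accesses preserve orientation and commute with $T$. So they are rotations, first for periodic components and then, by lifting, for all. Extending them conformally gives a self-conjugacy of $f_0$, which is the identity by (S3).
\end{proof}

The next statement is Milnor's parameterization \cite{Mi1}. We recall the construction because we need its form.

\begin{proposition}\label{milnor}
Each $x\in\cC^\circ$ is realized by a map $\Phi(x)$, and $\Phi:\cC^\circ\to\cH$ is a homeomorphism. The map $h_x$ depends continuously on $x$. It extends to a quasiconformal map $H_x$ of $\widehat\C$ with $H_x\circ\psi_V=\phi_V\circ e_V$ near $\partial\D$, and on all of $\D$ if $V$ is periodic.
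\end{proposition}
\begin{proof}
For $x\in\cC^\circ$, each $e_V$ extends conformally across $\partial\D$. Choose quasiconformal maps $\tilde e_V:\overline\D\to K_V$ equal to $e_V$ near $\partial\D$. Take $\tilde e_V=\mathrm{id}$ for periodic $V$, and $\tilde e_V=\tilde e_{\sigma V}$ for the other $V$ with $\delta_V=1$. On each $V$, replace $f_0$ by $\psi_{\sigma V}\tilde e_{\sigma V}^{-1}p_V\tilde e_V\psi_V^{-1}$. This changes $f_0$ only on a compact subset of the Fatou set. The new map preserves the complex structure induced by the charts $\tilde e_V\psi_V^{-1}$, which has bounded dilatation. The normalized straightening $H_x$ gives $\Phi(x)$, with $\phi_V=H_x\psi_V\tilde e_V^{-1}$. Locally, all choices can be made continuously in $x$.

Conversely, let $f\in\cH$. Stability along a path from $f_0$ to $f$ gives a homeomorphism $H$ of the sphere which is a conjugacy on $J_0$. For each $V$, weld $\{|w|\ge1\}$ to $H(V)$ along the map of prime ends $H\circ\psi_V$, which is real analytic. In the normalized uniformizing coordinates, $f$ and $w\mapsto w^{\delta_V}$ glue to a monic centered polynomial $p_V$. This gives a parameter realized by $f$, depending continuously on $f$ locally. By Lemma \ref{tau} it is the only one.
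\end{proof}

\section{Pinching graphs}\label{graphs}
This section contains the combinatorial part of the proof of Theorem \ref{top}. Fix $x\in\cC$.

A \emph{pinch point} is a pair $(V,\zeta)$, where $\zeta\in\partial K_V$ is a critical point of $P_V$. It is \emph{critical} if $p_V'(\zeta)=0$. Let $\cG_x$ be the bipartite graph whose vertices are the points of $J_0$ and the pinch points. Each access $(V,w)$ for which $(V,e_V(w))$ is a pinch point is an edge, joining that pinch point to $\psi_V(w)$. The classes correspond to the components of $\cG_x$. Those containing a critical pinch point are called \emph{critical}; there are at most $n$ of them. We say that $x$ is \emph{acyclic} if $\cG_x$ is a forest.

A non-critical pinch point $(V,\zeta)$ is mapped to the pinch point $(\sigma V,p_V(\zeta))$, and eventually to a critical one. On a non-critical component of $\cG_x$, the dynamics is a locally injective map of graphs.

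\subsection{Non-recurrence}
\begin{lemma}\label{nonrec}
Every class is finite. If a class $E$ meets the boundary of a strictly preperiodic component, then $E$ is disjoint from the closure of $\bigcup_{k\ge1}f_0^k(E)$. If $x$ is acyclic, each class has at most $d^n$ points, and $f_0$ is injective on each non-critical class.
\end{lemma}
\begin{proof}
Let $\acc(z)<\infty$ be the number of accesses in $\cA$ landing at $z$. There is $\kappa>0$ such that distinct $\alpha,\alpha'\in\cA$ landing together satisfy
$$\dist(T\alpha,T\alpha')\ge\min(\kappa,\dist(\alpha,\alpha')).$$
For close pairs this holds because $T$ is locally a power map. For the other pairs it follows from $T\alpha\ne T\alpha'$ and compactness.

Let $a\in\partial V$ with $V$ strictly preperiodic. At least $\acc(a)+1$ accesses in $\cA$ land at $f_0^{r_V}(a)$, and their iterates stay uniformly separated. So $\acc\ge\acc(a)+1$ on $\omega(a)$, and $a\notin\omega(a)$.

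Every point of the class $E$ in the statement is of this kind. If $f_0^k(E)$ met $E$ for some $k\geq1$, then $E$ would contain a periodic point, which is impossible. So the orbit of any class visits each critical class at most once. After the last visit it lies in classes without pinch points, which are singletons. Hence classes are finite. Since all points of $E$ have the same $\omega$-limit set, the second assertion follows.

A locally injective map from a connected graph to a forest is injective. This gives the last assertion, since each of the at most $n$ critical visits divides the cardinality by at most $d$.
\end{proof}

\subsection{Test functions}
For a function $\varphi$ with values in a Euclidean space, put
$$\cL(\varphi)=\sum_{\text{leaves }\{a,b\}}|\varphi(a)-\varphi(b)|^2 .$$
By \eqref{fat}, this is finite if $\varphi$ is Lipschitz.

\begin{lemma}\label{spike}
For $a\in J_0$ and $\eta>0$, there is a Lipschitz function $s:\widehat\C\to[0,1]$, supported in $B(a,\eta)$, with $s(a)=1$ and $\cL(s-\mathbf 1_{\{a\}})<\eta$.
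\end{lemma}
\begin{proof}
Let $s_t=\max(0,1-\dist(\cdot,a)/t)$. By \eqref{fat},
$$\cL(s_t)\le C\sum_{V\cap B(a,t)\ne\emptyset}\min(1,t^{-1}\diam V)^2\le C'.$$
So the differences of $s_t$ along the leaves form a bounded family in $\ell^2$. As $t\to0$ they converge coordinatewise, hence weakly, to those of $\mathbf 1_{\{a\}}$. By Mazur's lemma, convex combinations converge in norm.
\end{proof}

For the rest of this section, $x$ is acyclic. By Lemma \ref{nonrec}, only finitely many classes have diameter larger than a given positive number. So the quotient $\hat J$ of $J_0$ is compact and metrizable. We regard a metric $\hat d$ on $\hat J$ as a continuous pseudo-metric on $J_0$, and we write $\|A\|$ for the $\hat d$-diameter of $A$.

\begin{lemma}\label{test}
Every continuous $\varphi_0:\hat J\to\mathbb R^l$ is a uniform limit on $J_0$ of Lipschitz functions $\varphi$ with $\cL(\varphi)\to0$.
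\end{lemma}
\begin{proof}
Take a Lipschitz $\varphi_1$ close to $\varphi_0$. Let $S$ be a finite union of classes carrying almost all of the sum $\cL(\varphi_1)$. Replacing $\varphi_1$ by $\varphi_0$ on $S$ makes $\cL$ small. Now take $\varphi=\varphi_1+\sum_{a\in S}(\varphi_0(a)-\varphi_1(a))s_a$, where the $s_a$ are given by Lemma \ref{spike} and have disjoint supports.
\end{proof}

\subsection{Pieces}
The next proposition is a version of Ma\~n\'e's bounded degree argument \cite{Ma} for the pinched model.

\begin{proposition}\label{pieces}
There are $\eps_0,C,D>0$ with the following property. Let $B\subset J_0$ be a compact union of classes with $\|B\|\le\eps_0$. For each $k$, the set $f_0^{-k}(B)$ splits into finitely many disjoint compact \emph{pieces} $\Omega$, each a union of classes, on which $f_0^k$ is at most $D$-to-one. For every Lipschitz $\varphi$,
$$\limsup_{k\to\infty}\sum_\Omega\osc(\varphi,\Omega)^2\le C\cL(\varphi).$$
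\end{proposition}
\begin{proof}
The set $B$ is a union of at most $d^n$ compact sets of diameter at most $s$, where $s\to0$ as $\eps_0\to0$. Their images under the inverse branches of $f_0^k$ will be called \emph{cells}. Cells have diameter $O(s)$. By Koebe's theorem and the vanishing of the area of $J_0$, the sum of their squared diameters tends to zero as $k\to\infty$. Two cells are \emph{adjacent} if they contain equivalent points. The pieces are the unions of the maximal connected families of cells.

We claim that a piece has at most $D=d^{2n}$ cells. Otherwise take a connected family $G_0$ of $D+1$ cells, and let $G_i$ be its image under $f_0^i$. Each $G_i$ is connected, so the $\hat d$-diameter of its union tends to zero with $s$. Since $\#G_k\le d^n$, the cardinality drops at least $n+1$ times.

Suppose that it drops from $G_i$ to $G_{i+1}$. Then two cells of $G_i$ contain points $a\ne b$ with $f_0(a)=f_0(b)$, and these points are a definite distance apart. So some adjacency in $G_i$ uses a class $E$ of definite diameter. There are finitely many such classes. If $s$ is small, $a$ and $b$ are therefore close to distinct points of $E$ with the same image. Thus $E$ is critical, and it meets a cell of $G_i$.

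Hence one critical class $E$ meets both $G_i$ and $G_{i'}$ for some $i<i'$. Then $G_{i'}$ meets both $E$ and $f_0^{i'-i}(E)$. For small $s$ this contradicts Lemma \ref{nonrec}, which proves the claim.

Any two points of a piece are now joined through a bounded number of its cells and leaves. The estimate follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{Behavior of critical orbits}\label{orbits}
The goal of this section is the following proposition. It does not require $\cH$ to be bounded.

\begin{proposition}\label{limit}
Let $x_\nu\in\cC^\circ$ converge to an acyclic $x\in\partial\cC$, and suppose that $f_\nu=\Phi(x_\nu)$ converges to $g\in\cF$. Then $g$ realizes $x$, and $h_{x_\nu}\to h$ uniformly.
\end{proposition}

By Lemma \ref{unique} we may pass to subsequences freely. Classes and $\hat d$ refer to $x$, and we write $h_\nu=h_{x_\nu}$. Let $Y$ be the complement of the basins of the cycles of $c_{n+1},\dots,c_{2d-2}$ under $g$. Let $Y_\eta$ be its open $\eta$-neighborhood. The set $Y$ is compact and completely invariant, and $J(f_\nu)\subset Y_\eta$ for large $\nu$.

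For periodic $V$, the domain $\phi_{V,\nu}(\D)$ contains a disk of definite size about $\phi_{V,\nu}(0)$. So we may assume that $\phi_{V,\nu}$ converges locally uniformly on $\D$ to a univalent map $\phi_V$. Its image avoids $Y$.

\subsection{Projection to the model}
Let $z=\phi_{V,\nu}(\zeta)$ be a Fatou point of $f_\nu$. A \emph{stem} of $z$ is an arc starting at $\zeta$ which $P_{V,\nu}$ maps homeomorphically onto a radial segment ending on $\partial\D$. It ends at a point $e_{V,\nu}(w)$, and we call $\psi_V(w)$ a \emph{foot} of $z$. Let $R_\nu(z)\subset J_0$ be the set of feet of $z$. For $z\in J(f_\nu)$, put $R_\nu(z)=\{h_\nu^{-1}(z)\}$.

Stems are mapped to stems, so $f_0(R_\nu z)\subset R_\nu(f_\nu z)$. For almost every $z$, the stem is unique and contains no critical value of $f_\nu^k$. For such $z$,
\begin{equation}\label{inj}
R_\nu\text{ maps }f_\nu^{-k}(z)\text{ injectively into }f_0^{-k}(R_\nu z).
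\end{equation}
By \eqref{cap}, and because only finitely many $V$ are large, $R_\nu$ is continuous at each point of $J(f_\nu)$.

\begin{lemma}\label{local}
For each $\eps>0$ there is $\eta>0$ such that the following holds for all large $\nu$. Every connected set $A\subset Y_\eta\setminus J(f_\nu)$ with $\diam A\le\eta$ satisfies $\|R_\nu A\|<\eps$. Consequently, every point of $Y_\eta$ has a neighborhood $A$ with $\|R_\nu A\|<\eps$.
\end{lemma}
\begin{proof}
Otherwise there are connected sets $A_\nu\subset\phi_{V,\nu}(K_{V,\nu}^\circ)$ which contract to a point of $Y$ and satisfy $\|R_\nu A_\nu\|\ge\eps$. Since $R_\nu A_\nu\subset\partial V$, we may assume that $V$ is fixed. Let $U=\sigma^{r_V}V$. The sets $f_\nu^{r_V}(A_\nu)$ contract to a point outside $\phi_U(\D)$. Their extremal distance from $\phi_{U,\nu}(\{|w|\le1/2\})$ therefore tends to infinity. So their preimages under $\phi_{U,\nu}$ contract, along a subsequence, to a point of $\partial\D$.

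By \eqref{cap}, the stems of the points of $A_\nu$ all contract to one point of $\partial K_V$. By the joint continuity of $e_V$, any two limits of feet are equal or form a leaf. This contradicts $\|R_\nu A_\nu\|\ge\eps$.
\end{proof}

\subsection{The a priori bound}
\begin{lemma}\label{bound}
For each small $\eps>0$ there is a compact neighborhood $Y'$ of $Y$ with the following property. Let $\Gamma_\nu$ be the family of curves $\gamma\subset Y'$ with $\|R_\nu\gamma\|\ge\eps$. Then the modulus $Q_\nu$ of $\Gamma_\nu$ is bounded as $\nu\to\infty$.
\end{lemma}
\begin{proof}
Assume $6\eps\le\eps_0$. Take $\eta_0$ from Lemma \ref{local}, and let $Y'=\overline{Y_{\eta_0/2}}$. For each large $\nu$, the curves of $\Gamma_\nu$ have diameters bounded below, by a Lebesgue number argument. So $Q_\nu<\infty$.

Choose compact unions of classes $B_1,\dots,B_L$ with $\|B_l\|\le6\eps$, such that every $A\subset J_0$ with $\|A\|\le2\eps$ lies in one of them. Apply Lemma \ref{test} to a multiple of the vector of $\hat d$-distances to a fine net. We get Lipschitz functions $\varphi$, with $\cL(\varphi)$ as small as we wish, such that $\osc(\varphi,A)\ge2$ whenever $\|A\|\ge\eps$. By Proposition \ref{pieces}, we can fix $\varphi$ and then $k$ so that
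\begin{equation}\label{small}
\sum_\Omega\osc(\varphi,\Omega)^2\le\frac1{2D},
\end{equation}
where the sum runs over the pieces of all the sets $f_0^{-k}(B_l)$.

Distinct pieces over the same $B_l$ are at $\hat d$-distance greater than some $\eps'>0$. Choose $\eta<\eta_0$ so that, for large $\nu$, Lemma \ref{local} holds on $Y_{2\eta}$ with $\eps'$, and $f_\nu^k(Y_{2\eta})\subset Y'$.

Let $\gamma\in\Gamma_\nu$ have diameter less than $\eta$. By Lemma \ref{local} it meets $J(f_\nu)$, so it lies in $Y_{2\eta}$. Cut $\gamma$ into arcs whose images under $R_\nu f_\nu^k$ have $\hat d$-diameter less than $\eps$. Grouping consecutive arcs, we obtain subcurves $\gamma_1,\dots,\gamma_s$ with
$$\|R_\nu f_\nu^k\gamma_i\|\le2\eps\quad\text{for all }i,\qquad f_\nu^k\gamma_i\in\Gamma_\nu\quad\text{for }i<s.$$
Then $R_\nu\gamma_i$ lies in some $f_0^{-k}(B_l)$. By the choice of $\eps'$ and the connectedness of $\gamma_i$, it lies in a single piece $\Omega_i$. Hence $2\le\sum_{i\le s}\osc(\varphi,\Omega_i)$. By \eqref{small}, the last term is at most $1$, so
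$$\sum_{i<s}\osc(\varphi,\Omega_i)\ge1 .$$

Let $\rho$ be an admissible metric for $\Gamma_\nu$, and put
$$\rho'(z)=\max_{\Omega\supset R_\nu(z)}\osc(\varphi,\Omega)\cdot\rho(f_\nu^kz)\,|(f_\nu^k)'(z)|,$$
with $\max\emptyset=0$. We have just shown that $\gamma$ has $\rho'$-length at least $1$. By \eqref{inj}, for almost every $z$, at most $D$ points of $f_\nu^{-k}(z)$ have their foot in a given piece. So \eqref{small} gives $\operatorname{area}(\rho')\le\frac12\operatorname{area}(\rho)$.

The curves of diameter at least $\eta$ have modulus at most $4\pi/\eta^2$. Thus $Q_\nu\le\frac12Q_\nu+4\pi/\eta^2$.
\end{proof}

\begin{lemma}\label{pi}
After passing to a subsequence, there is a continuous map $\pi:Y\to\hat J$ such that $R_\nu(z_\nu)\to\pi(z)$ in $\hat d$ whenever $z_\nu\to z\in Y$. It semiconjugates $g$ to the map induced by $f_0$.
\end{lemma}
\begin{proof}
By a diagonal argument, it suffices to show that $\|R_\nu\{z_\nu,z'_\nu\}\|\to0$ whenever $z_\nu,z'_\nu\to z\in Y$. Apply Lemma \ref{local} to the initial and final parts of the segment $[z_\nu,z'_\nu]$. This reduces the problem to the case $z_\nu,z'_\nu\in J(f_\nu)$.

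Fix $\eps$. Since $J_0$ is locally connected, there is $k$ such that each point of $J_0$ lies in a continuum $A\subset J_0$ with $\|A\|<\eps$ and $f_0^k(A)=J_0$. As $f_\nu^k(h_\nu A)=J(f_\nu)$, we have $\diam h_\nu(A)>2\eta$ for some $\eta>0$ independent of $A$ and $\nu$. Decrease $\eta$ so that $Y_\eta\subset Y'$.

Consider the circles about $z$ of radius less than $\eta$ which surround $z_\nu$ and $z'_\nu$. Their modulus tends to infinity. By Lemma \ref{bound}, one of them, $\gamma$, has $\|R_\nu\gamma\|<\eps$. The continua $h_\nu(A)$ through $z_\nu$ and $z'_\nu$ both meet $\gamma$. Hence $\|R_\nu\{z_\nu,z'_\nu\}\|<3\eps$.
\end{proof}

\subsection{Proof of Proposition \ref{limit}}
\emph{Step 1: $g$ is semi-hyperbolic and $Y=J(g)$.} Suppose $c_j(g)\in Y$. The feet of $c_j(f_\nu)$ lie in $\partial V_j$, so the class $\pi(c_j)$ meets $\partial V_j$. By Lemma \ref{nonrec}, this class is not recurrent. Hence neither is $c_j$.

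Suppose that $Y$ contains a cycle of attracting or parabolic basins. One of its components, $B$, contains a critical point $c_j$. Orbits in $B$ converge to a cycle, which $\pi$ maps to periodic classes. By Lemma \ref{nonrec}, these are single points, forming a repelling cycle of $f_0$. An orbit converging to a repelling cycle lands on it. So $\pi(B)$ is countable and connected, hence a point. Then $\pi(c_j)$ is periodic, a contradiction.

Thus $g$ is semi-hyperbolic, and $Y=J(g)$ by (S1). Repelling cycles persist, so $J(f_\nu)\to J(g)$ in the Hausdorff topology. In particular $J(g)$ is connected, and it is locally connected by (S2).

\emph{Step 2: $\pi$ is constant on no nondegenerate continuum.} Cover $J(g)$ by continua $A_1,\dots,A_L\subset J(g)$, so small that (S1) applies to them and $\|\pi(A_l)\|\le\eps_0$. Let $Z$ be a continuum on which $\pi$ is constant. Fix $k$ and $l$, and let $A'_1,\dots,A'_m$ be distinct components of $g^{-k}(A_l)$ meeting $Z$. The connected sets $\pi(A'_i)$ all lie in the piece $\Omega$ over $\pi(A_l)$ which contains $\pi(Z)$.

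Take $z\in A_l$ and preimages $z_i\in A'_i$. Approximate $z$ by $z_\nu\in J(f_\nu)$, and $z_i$ by $z_{i,\nu}\in f_\nu^{-k}(z_\nu)$. The points $h_\nu^{-1}(z_{i,\nu})$ are distinct and have the same image under $f_0^k$. Since $f_0^k$ is locally injective near $J_0$, their subsequential limits are $m$ distinct points of $\Omega$ with the same image. Hence $m\le D$.

So $Z$ is covered by at most $LD$ sets whose diameters tend to zero as $k\to\infty$. It is therefore a point.

\emph{Step 3: convergence.} Suppose that the maps $h_\nu$ are not equicontinuous. Then there are continua in $J_0$ contracting to a point, whose images under $h_\nu$ converge to a nondegenerate continuum. The map $\pi$ is constant on it, contrary to Step 2. So we may assume that $h_\nu\to h$. The limit is a semiconjugacy onto $J(g)$, and $\pi\circ h$ is the quotient map. Thus each fiber of $h$ lies in a class.

For periodic $V$, the maximum principle gives $\phi_{V,\nu}\to\phi_V$ uniformly on $\overline\D$. For general $V$, let $\zeta_\nu,\zeta'_\nu\in K_{V,\nu}$ have the same limit $\zeta$, and let $B$ be a small disk about $P_V(\zeta)$. Both points lie in one component of $P_{V,\nu}^{-1}(B)$. The part of this component lying in $K_{V,\nu}$ is connected, because all critical values lie in $\overline\D$. Its image under $f_\nu^{r_V}\circ\phi_{V,\nu}$ is small, hence so is its image under $\phi_{V,\nu}$. Therefore a subsequence of $\phi_{V,\nu}$ converges to a continuous map $\phi_V$ on $K_V$.

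Properties (2) and (4) of a realization pass to the limit. By (2), $h$ collapses every leaf, which gives (1). By Hurwitz's theorem, the maps $\phi_V$ are injective on the sets $K_V^\circ$ and have disjoint images there. Each Fatou point of $g$ lies in $\phi_{V,\nu}(K_{V,\nu}^\circ)$ with $r_V$ bounded as $\nu\to\infty$. So these images cover the Fatou set, and (3) holds. \qed

\section{Parameterization of the boundary}\label{param}
To apply Proposition \ref{limit} at every boundary parameter, we must exclude cycles.

\subsection{No cycles}
\begin{proposition}\label{acyclic}
If $\cH$ is bounded, every $x\in\partial\cC$ is acyclic.
\end{proposition}
\begin{proof}
Suppose that $\cG_x$ contains a cycle $\Gamma$. For large $k$, the map $T^k$ sends its edges to accesses $\alpha_1,\dots,\alpha_s\in\cA$ landing at a single point $y$.

\emph{Step 1: we may assume that the $\alpha_i$ are periodic.} The $T$-orbit of the tuple $(\alpha_i)$ has arbitrarily close returns. Closing one up, we get a preperiodic tuple $(\alpha'_i)$ close to $(\alpha_i)$, whose orbit is close at all times to tuples that land together. Since $f_0$ is expansive on $J_0$, the $\alpha'_i$ land together. Lifting by $f_0^k$, we move each edge $(V,w)$ of $\Gamma$ to a nearby access $(V,w')$. Edges that landed together still do.

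The edges at a pinch point $(V,\zeta)$ of $\Gamma$ have a common value $\omega'=(w')^{m_V}$. Put $W'_j=\omega'$ whenever the orbit of $(V,\zeta)$ contains $(V_j,\xi_j)$. By Lemma \ref{nonrec}, the time at which this happens depends only on $j$, so the assignment is consistent. Put $W'_j=W_j(x)$ for the other $j$. Since $W$ is open, $W'=W(x')$ for some $x'\in\partial\cC$ near $x$.

All critical points of $P_{V,x'}$ near $\zeta$ have the value $\omega'$. So $\omega'$ has only one preimage near $\zeta$, and the cycle persists in $\cG_{x'}$. Replace $x$ by $x'$ and increase $k$.

\emph{Step 2: a test function near $y$.} Let $f_0^q$ fix $y$ and the $\alpha_i$. Identify a small disk $\Delta$ about $y$ with a disk in $\C$ on which $f_0^q(z)=\lambda z$. By Lemma \ref{nonrec}, $y$ is not on the boundary of a strictly preperiodic component. So all such components that come close to $y$ lie in $\Delta$. Division by $\lambda$ maps a component $V\subset\Delta$ to another with the same $P_V$, and it maps leaves to leaves.

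Extend these components and their leaves to $\lambda$-invariant families in $\C^*$. Choose one component from each orbit, all within a compact subset of $\C^*$. Let $\cL^*$ be defined like $\cL$, using only their leaves.

We claim that $\cL^*(\varphi)$ can be made arbitrarily small among the locally Lipschitz functions on $\C^*$ with $\varphi(\lambda z)=\varphi(z)+1$. Start with $\varphi_0=\log|z|/\log|\lambda|$, for which $\cL^*(\varphi_0)<\infty$. Let $E$ be a class of the extended leaves. The linearizing map $\C\to\widehat\C$ sends $E$ into a class of $x$, which is finite, and it is injective on $\Delta$. By scaling, $E$ meets each bounded set in a finite set.

On finitely many orbits of classes $E$, replace $\varphi_0$ by $\max(\varphi_0,\min_E\varphi_0+l)$. This changes finitely many values modulo scaling. By dominated convergence, it makes $\cL^*$ as small as we wish when we take enough orbits and $l$ is large. Lemma \ref{spike}, applied equivariantly, proves the claim. Fix such a $\varphi$. Then $\varphi-\varphi_0$ is bounded.

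\emph{Step 3: an energy estimate.} Let $t\to1$, and put $f_t=\Phi(x_t)$, $H_t=H_{x_t}$ and $M=\log\frac1{1-t}$. We modify $\varphi\circ H_t^{-1}$ inside each strictly preperiodic component $H_t(V)$ with $V\subset\Delta$, working in the chart $K_{V,t}$.

Let $S_t=\bigcup_j[0,tW_j(x)]$. Since $S_t$ is star-shaped and contains the critical values, $e_{V,t}^{-1}$ extends univalently to the complement of $P_{V,t}^{-1}(S_t)$. Choose $\chi:\D\to[0,1]$ with hyperbolic gradient at most $1$, equal to $0$ within hyperbolic distance $1$ of $S_t$ and to $1$ beyond distance $2$. Its Dirichlet energy is $O(M)$.

Put $v=\varphi\circ\psi_V$. Choose a smooth function $b$ on $\C$, independent of $t$, with values in the range of $v$ and gradient $O(\osc v)$. We require that at each $\zeta\in\partial K_V$ with $P_V(\zeta)\in\{W_j(x)\}$, it equals $v(w)$ for one $w\in e_V^{-1}(\zeta)$. Define on $K_{V,t}$
$$\tilde v=b+(\chi\circ P_{V,t})\,(v\circ e_{V,t}^{-1}-b).$$
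Near the boundary, $\tilde v$ agrees with $\varphi\circ H_t^{-1}\circ\phi_{V,t}$. Its energy is at most
$$C\int_V|\nabla\varphi|^2+C\osc(\varphi,V)^2+C\int|\nabla(\chi\circ P_{V,t})|^2\,|v\circ e_{V,t}^{-1}-b|^2 .$$

The last integral is $O(M\osc(\varphi,V)^2)$. The part of it where $|P_{V,t}|\le1-\kappa$ stays bounded for fixed $\kappa>0$. On the remaining part, \eqref{cap} and the continuity of $e_V$ show that $|v\circ e_{V,t}^{-1}-b|$ is at most the largest difference of $\varphi$ along a leaf of $V$, up to an error that tends to zero as $\kappa\to0$ and $t\to1$.

Make these modifications equivariantly. They have compact supports and summable energies. So we obtain a continuous Sobolev function $\varphi_t$ on a punctured neighborhood of $H_t(y)$. It satisfies $\varphi_t\circ f_t^q=\varphi_t+1$, and $\varphi_t-\varphi\circ H_t^{-1}$ is bounded uniformly in $t$. The Julia set has zero area, and $H_t$ is conformal on the periodic components. By dominated convergence, the energy $\mathcal E_t$ of $\varphi_t$ on a fundamental domain satisfies
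\begin{equation}\label{energy}
\limsup_{t\to1}\mathcal E_t/M\le C\cL^*(\varphi),
\end{equation}
with $C$ independent of $\varphi$.

\emph{Step 4: the cycle shrinks.} For $\alpha_i=(U,w)$, consider the tail $\phi_{U,t}([t^{d^k},1]w)$ of the corresponding ray. Let $Z_t$ be the union of these tails. It is a continuum containing $H_t(y)$. The map $f_t^q$ acts on each ray as a power map. So $\varphi_t\le-cM+O(1)$ on $Z_t$, with $c>0$ independent of $\varphi$.

Let $N=\lfloor cM/2\rfloor$ and let $C_1$ be a large constant. Truncate $(-\varphi_t-C_1)/N$ to $[0,1]$ and extend it by zero. The result equals $1$ on $Z_t$ and vanishes on a fixed neighborhood of $\infty$. Its energy is $\mathcal E_t/N$. By \eqref{energy} and Step 2, the capacity of this condenser tends to zero. Hence $\diam Z_t\to0$.

Each pinch point $(V,\zeta)$ of $\Gamma$ corresponds, by rescaling, to a critical point $\zeta_t$ of $P_{V,t}$ with value $tP_V(\zeta)$. Each edge at $(V,\zeta)$ corresponds to a stem from $\zeta_t$. The images of these stems form a Jordan curve $\Gamma_t\subset f_t^{-k}(Z_t)$.

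At $\zeta_t$, the lifts of the outward and inward radial segments alternate. So on each side of $\Gamma_t$ there is an inward lift. It ends at a zero of $P_{V,t}$ without meeting $\Gamma_t$ again. Thus each side contains a point that $f_t^k$ maps to a superattracting periodic point.

Since $\cH$ is bounded, $f_t$ converges in $\cF$ along a sequence. Then $\diam\Gamma_t\to0$, and the small side of $\Gamma_t$ is mapped by $f_t^k$ close to $Z_t$. So the distance from a superattracting cycle to $J(f_t)$ tends to zero. This is impossible along a convergent sequence.
\end{proof}

\subsection{Proof of Theorem \ref{top}}
By Propositions \ref{acyclic} and \ref{limit} and Lemma \ref{unique}, every $x\in\partial\cC$ has a unique realization $\Phi(x)$, and $x\mapsto(\Phi(x),h_x)$ is continuous on $\cC$. Hence $\Phi(\cC)=\overline\cH$. For $x\in\partial\cC$, the map $\Phi(x)$ is semi-hyperbolic and has a critical point in its Julia set. So $\Phi(\partial\cC)=\partial\cH$.

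Given $g=\Phi(x)$, there are finitely many choices for the B\"ottcher map $\phi_{U_j}$. Each is finite-to-one by (S2), and $\phi_{U_j}(W_j(x))=g^{r_j}(c_j)$. Since $W$ is finite-to-one, so is $\Phi$.

Now assume that $f_0$ is a polynomial or that $J_0$ is a carpet, and let $\Phi(x)=\Phi(x')$. We first show that $h_x=h_{x'}$. The two maps agree on $\partial V_\infty$ by the normalization. For a polynomial, $\partial V_\infty=J_0$ and we are done.

For a carpet, $\tau=h_{x'}^{-1}h_x$ is defined and continuous off a countable set. Its cluster set at any point is finite. The cluster set is also connected, because a countable set does not separate a connected open subset of a carpet. So $\tau$ extends continuously, and by symmetry it is a homeomorphism of $J_0$. It preserves the peripheral circles \cite{Wh}, so it extends to the sphere. By Lemma \ref{tau}, $\tau$ is the identity on $J_0$.

Write $h=h_x=h_{x'}$. Form the graph in which each access $(V,w)$ with $V\ne V_\infty$ joins $V$ to its landing point. This graph is a forest. For a carpet this is clear. For a polynomial, a cycle would give a Jordan curve in the filled Julia set surrounding points of $J_0$.

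A reduced path in $\cG_x$ gives a reduced path in this forest. So, for $V\ne V_\infty$, the equality $h\psi_V(w)=h\psi_V(w')$ forces $e_V(w)=e_V(w')$. Thus $\phi_{V,x}$ and $\phi_{V,x'}$ are injective, and both have as image the full compact set bounded by $h(\partial V)$.

The maps $\phi_{V,x'}^{-1}\phi_{V,x}$ and $e_{V,x'}e_{V,x}^{-1}$ now glue to a homeomorphism of $\C$. It is conformal off a lemniscate and is $z+O(1/z)$ at infinity, so it is the identity. Hence the polynomials and their labelled critical points agree, and $x=x'$. \qed

\section{The Hausdorff dimension formula}\label{formula}

\subsection{Hyperbolic sets}
A hyperbolic set $X$ of $g$ has a holomorphic motion $\iota_f$ for $f$ near $g$, where $\iota_f(z)$ is the unique point whose orbit shadows that of $z$. For each $K>1$, the maps $\iota_f$ are uniformly bi-H\"older with exponent $1/K$ on a smaller neighborhood of $g$; see \cite{Sh}.

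Let $g=\Phi(x)$, and let $\Lambda\subset\cA$ be closed and forward invariant with $h_x\psi(\Lambda)\subset X$. By the continuity of $h_x$, for $x'$ near $x$ we have
\begin{equation}\label{motion}
h_{x'}\circ\psi=\iota_{\Phi(x')}\circ h_x\circ\psi\quad\text{on }\Lambda .
\end{equation}

The first lemma follows Przytycki's construction \cite{Pr1}; compare \cite[\S9]{CWY}.

\begin{lemma}\label{hyp}
Let $g\in\overline\cH$, let $U$ be a periodic Fatou component of $g$, and let $0<s<\Hdim(\partial U)$. Then $g$ has a hyperbolic set $X$ with $\Hdim(X\cap\partial U)\ge s$.
\end{lemma}
\begin{proof}
Let $F$ be the first return map of $U$, with $F\circ\phi(w)=\phi(w^m)$. For a critical point of $F$ in $\partial U$, the preimage under $\phi$ of its orbit closure contains no arc, since otherwise it would be recurrent. Choose a small disk $B$ centered on $\partial U$ which avoids these orbits. By (S1), all pullbacks of $B$ meeting $\partial U$ are univalent.

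Choose an arc $I\subset\partial\D$ and a box $Q=[\rho,1]I$ with $\phi(Q)\subset\frac14B$. The $m^k$ inverse branches $b$ of $w\mapsto w^{m^k}$ on $Q$ give distinct inverse branches $G_b$ of $F^k$ on $B$, with $G_b\phi=\phi b$. By (S2) and Koebe's theorem, $\partial U$ is covered by sets of diameter $O(|G_b'|)$, one for each $b$. Here derivatives are taken anywhere in $\frac12B$. Hence $\sum_b|G_b'|^s\to\infty$.

Composing each $b$ with a further inverse branch of a fixed order, we may arrange that $b(I)\subset I$. This decreases the sum by at most a bounded factor. For large $k$, the resulting branches map $B$ to disjoint subsets of $\frac12B$. By Bowen's formula, their limit set has dimension at least $s$. It lies in $\phi(I)$, and its forward orbit is a hyperbolic set.
\end{proof}

\begin{lemma}\label{transfer}
Let $\iota$ be the motion of a hyperbolic set $X$, bi-H\"older with exponent $1/K$, and let $v(f)=f^r(c_j)$. Then
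$$\Hdim\{f\in\partial\cH:v(f)\in\iota_f(X)\}\le2n-2+K\Hdim(X).$$
\end{lemma}
\begin{proof}
The irreducible components of $\cF$ meeting $\cH$ form an analytic set of pure dimension $n$. Its singular locus has Hausdorff dimension at most $2n-2$, so we work near a smooth point $f_1\in\partial\cH$.

Put $G_z(f)=v(f)-\iota_f(z)$, and suppose $G_{z_0}(f_1)=0$. This function is not identically zero, since $c_j$ is a Fatou point for maps in $\cH$. By the \L ojasiewicz inequality, $|dG_{z_0}|\ge|G_{z_0}|^\theta$ near $f_1$, for some $\theta<1$. For $z\ne z_0$, the difference $u=G_z-G_{z_0}$ is bounded and has no zeros. Harnack's inequality gives $|du|\le C|u|\log(C/|u|)$, as in van Strien's argument \cite{vS}. At a zero of $G_z$ close to $f_1$ we have $|u|=|G_{z_0}|$, so $dG_z\ne0$ there.

Thus, outside countably many hypersurfaces, each point $f$ of our set satisfies $G_z(f)=0$ and $dG_z(f)\ne0$ for some $z\in X$. At such a point, the transfer equality \cite[\S7]{CWY} says that the local dimension of $\{f':v(f')\in\iota_{f'}(X)\}$ at $f$ is $2n-2$ plus the local dimension of $\iota_f(X)$ at $v(f)$. The latter is at most $K\Hdim(X)$. Countable stability of dimension completes the proof.
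\end{proof}

\subsection{Proof of Theorem \ref{dim}}
When $|W_j(x)|=1$, write $\alpha_j(x)=(U_j,W_j(x))\in\cA$. Then $g=\Phi(x)$ satisfies $g^{r_j}(c_j)=h_x\psi(\alpha_j(x))$. Fix $K>1$.

\emph{Upper bound.} Let $g=\Phi(x)\in\partial\cH\cap\cN$. On the critical points in $J(g)$, the relation ``$c_i$ lies in the closure of the strict forward orbit of $c_j$'' is transitive and irreflexive. So for some $c_j\in J(g)$, this closure contains no critical point.

Only finitely many accesses in $\cA$ are sent to critical points by $h_x\psi$. Cover them by a finite union $O$ of open arcs with rational endpoints, disjoint from the orbit of $\alpha_j(x)$. Let $\Lambda$ consist of the accesses of the cycle of $U_j$ whose orbits avoid $O$. Then $\alpha_j(x)\in\Lambda$, and $X_x=h_x\psi(\Lambda)$ is a hyperbolic set with $\Hdim(X_x)\le\Hdim(\partial U_j(g))$.

There are countably many pairs $(j,\Lambda)$. For each of them, let $S$ be the set of $x\in\Phi^{-1}(\cN)$ such that $\alpha_j(x)\in\Lambda$ and $X_x$ is hyperbolic. By \eqref{motion} and Lemma \ref{transfer}, each $x\in S$ has a neighborhood in $S$ whose image under $\Phi$ has dimension at most $2n-2+K\Hdim(\partial A^J(\Phi(x)))$. Countably many of these images cover $\partial\cH\cap\cN$. Let $K\to1$.

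\emph{Lower bound.} Let $g=\Phi(x)\in\cN$ with $|W_j(x)|=1$. Let $0<s<\Hdim(\partial U_j(g))$, and take $X$ from Lemma \ref{hyp}. Put $\Lambda=\{\alpha\in\cA:h_x\psi(\alpha)\in X\}$. Choose a neighborhood $\mathcal M$ of $x$ in $\cC$ with $\Phi(\mathcal M)\subset\cN$, on which \eqref{motion} holds and the motion is bi-H\"older with exponent $1/K$.

Since $W$ is open, $W(\mathcal M)$ contains a product $I\times B$. Here $I\subset\partial\D$ is an arc in the $j$-th coordinate, and $B$ is a nonempty open subset of $(\D\setminus\{0\})^{n-1}$. Choose $k$ so that $T^k$ maps $\{U_j\}\times I$ onto the whole circle of $U_j$. Put $v(f)=f^{r_j+k}(c_j)$ and
$$S=\{x'\in\mathcal M: W(x')\in I\times B,\ T^k\alpha_j(x')\in\Lambda\}\subset\partial\cC .$$
For $x'\in S$ and $f=\Phi(x')$, the point $z=\iota_f^{-1}(v(f))$ equals $h_x\psi(T^k\alpha_j(x'))$. So $x'\mapsto(z,(W_i)_{i\ne j})$ maps $S$ onto $(X\cap\partial U_j(g))\times B$, a set of dimension at least $s+2n-2$.

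Locally on $S$, this map is a H\"older function of $f$ with exponent $1/K$. Indeed,
$$|z-z'|^K\le C|\iota_f(z)-\iota_f(z')|\le C|v(f)-v(f')|+C|\iota_{f'}(z')-\iota_f(z')|\le C'\dist(f,f').$$
Also $W_i=\phi_{U_i}^{-1}(f^{r_i}(c_i))$ is locally the restriction of a holomorphic function of $f$ and its marked points. This is because the local degrees at the superattracting cycles are constant on $\overline\cH$. Hence $\Hdim\Phi(S)\ge(s+2n-2)/K$. Let $K\to1$ and $s\to\Hdim(\partial U_j(g))$.

Finally, Przytycki \cite{Pr2} proved that the boundary of a simply connected immediate attracting basin has dimension greater than $1$, unless the map is conjugate to a Blaschke product or to a two-to-one factor of one. Such maps have at most two Fatou components, whereas $g$ has infinitely many. This gives the strict inequality. \qed

\subsection{A concluding example}
\begin{proof}[Proof of Theorem \ref{ex}]
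Consider the Newton maps of $z^4+az^3+z$:
$$N_a(z)=\frac{3z^4+2az^3}{4z^3+3az^2+1}.$$
The root $0$ is a fixed point of local degree $3$. The other three roots are fixed critical points, and $c=-a/2$ is free. A quartic map with four superattracting fixed points is conjugate to a Newton map. So, after normalizing at the root $0$, we get a family $\cF$ with $n=1$, on which $a$ is a local coordinate. We keep the coordinate $z$ and write $U$ for the immediate basin of $0$. Its rays of angles $0$ and $1/2$ land at $\infty$, the only repelling fixed point, and form a Jordan curve $\gamma$.

For $a^3=-32/5$ we have $c\mapsto-2a/3\mapsto0$. Let $f_0$ be this map with $a$ real. All its parameters $x$ are acyclic. Indeed, a cycle would be mapped forward to a cycle in the critical component of $\cG_x$. By Lemma \ref{nonrec} that component has only one pinch point, and its edges end at distinct points.

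Move $a$ along the real axis towards $-4^{1/3}$, where $c$ is a pole. Let $g=N_{a_1}$ be the first map met on $\partial\cH$. For real $a<0$, the real points of $U$ form the rays of angles $\pm1/4$. So, by Proposition \ref{limit}, $g$ realizes a parameter with $W=\pm i$. In particular $a_1^3<-4$.

We claim that $c\notin\partial U$ for $g$. Otherwise, for $f_0$, an endpoint of the critical leaf lies on $\partial U$. Applying $f_0^2$, we find a second ray of $U$ landing with one of the rays $\pm1/4$. This ray has period $2$, and its orbit alternates between the two sides of $\gamma$. But $\pm1/4$ are the only such angles, which proves the claim. Hence $\partial U$ is a hyperbolic set, and $\overline U$ moves holomorphically near $a_1$.

Next we show that $\partial U$ has double points arbitrarily close to $\infty$. The two fixed rays of $g$ are complex conjugate. Let $S$ be the side of $\gamma$ containing the negative real axis. We may assume that it contains the rays with angles in $(0,1/2)$. The three poles are real, exactly one is negative, and $c>0$. So the rays $1/6$ and $1/3$ both land at the negative pole, and they bound a disk $D_1\subset S$.

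The map $g:S\setminus\overline{D_1}\to S$ is proper, and its critical points are fixed. So $D_1$ pulls back univalently at every step. It follows that the rays of angles $3^{-k}/2$ and $3^{-k}$ land together for every $k\ge1$.

The critical point $c$ is active at $a_1$. So there is $a_2$ near $a_1$ for which $c$ lands, non-persistently, on a repelling periodic point $q\notin\overline U$, say $N_{a_2}^r(c)=q$. The orbit of $c$ then avoids $\overline U$. Hence every iterated preimage $V$ of $U$ has double points on its boundary, and $\overline V$ moves holomorphically near $a_2$.

Choose such a $V$ inside a small disk near $q$ which does not contain $q$. Let $V^k\to q$ be its pullbacks under the linearizing branch. They move holomorphically over a common neighborhood of $a_2$. Extend this motion $\iota_a$ to the sphere. As in \cite[Ch.~IV]{DH}, the map $a\mapsto\iota_a^{-1}(N_a^r(c))$ is quasiregular and nonconstant. So it is a covering over a punctured neighborhood of $q$. For large $k$, a component of the preimage of $V^k$ is a bounded capture component. Its boundary is homeomorphic to $\partial V^k$, which is not a Jordan curve.
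\end{proof}

\end{document}
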